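\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\bG}{\overline{G}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\mult}{\operatorname{mult}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title{Equivariant birational rigidity of nodal quartic double solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a double cover of $\PP^3$ branched in a quartic with an arbitrary number of nodes. We determine all groups $G$ containing the Galois involution for which $X$ is $G$-birationally rigid, and all those for which it is superrigid. This gives a necessary and sufficient condition for $X$ to be birationally rigid with respect to some group. We also show that the criterion fails for groups which do not contain the Galois involution.
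\end{abstract}

\maketitle

\section{Introduction}

All varieties are complex. A \emph{nodal quartic double solid} is a double cover $\pi\colon X=\{w^2=f\}\to\PP^3$ branched in a quartic $B=\{f=0\}$ whose singularities, if any, are nodes. We write $\sigma$ for the Galois involution and $\bG$ for the image in $\operatorname{PGL}_4(\CC)$ of a group $G\subset\Aut(X)$. If $\sigma\in G$, then $\rk\Cl(X)^G=1$, so $X$ is a $G$-del Pezzo threefold of degree $2$.

Motivated by finite subgroups of the Cremona group, Yu.~Prokhorov~\cite{Pro} asked which $G$-del Pezzo threefolds are birationally rigid. The present state of this problem is described in~\cite{CKM}, where cubic threefolds are settled. In degree $2$ the results are partial. A.~Avilov~\cite{Avi1}, using~\cite{CPS1}, solved the case of $15$ nodes. I.~Cheltsov~\cite{Che} gave a sufficient condition in the case of $16$ nodes. For rational non-$\QQ$-factorial $X$, Avilov~\cite{Avi2} obtained necessary conditions and left open the rigidity of most of the resulting candidates with $8$, $10$ and $12$ nodes. Here we make no assumption on the number of nodes or on the class group.

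One exceptional pencil appears in the answer. Put
$$
\Lambda=(c_{ij})=\left(\begin{smallmatrix}0&1&1&1\\-1&0&1&-1\\-1&-1&0&1\\-1&1&-1&0\end{smallmatrix}\right),\quad
f_+=\sum_{i<j}x_i^2x_j^2,\quad f_-=x_0x_1x_2x_3\sum_{i,j}c_{ij}\frac{x_i}{x_j}.
$$
Both quartics are invariant under the maps sending $(x_0,x_1,x_2,x_3)$ to
\begin{equation}\label{gens}
(x_0,x_2,x_3,x_1),\qquad(-x_0,x_1,x_3,x_2),\qquad(x_1,-x_0,-x_3,x_2).
\end{equation}
These maps generate an irreducible subgroup $\mathcal G\simeq S_4$ of $\operatorname{PGL}_4(\CC)$. Our main results are as follows.

\begin{theorem}\label{th1}
Let $X$ be a nodal quartic double solid and let $\sigma\in G\subset\Aut(X)$. Then $X$ is $G$-birationally rigid if and only if none of the following holds:
\begin{itemize}
\item[(i)] there is a $\bG$-invariant line in $\PP^3$;
\item[(ii)] there is a $\bG$-orbit of $1$, $3$ or $5$ nodes;
\item[(iii)] $B$ contains a $\bG$-invariant smooth conic passing through exactly four nodes;
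\item[(iv)] in suitable coordinates $\bG=\mathcal G$ and $f=f_++\lambda f_-$ with $\lambda\neq0$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
A nodal quartic double solid $X$ is $G$-birationally rigid for some group $G$, containing $\sigma$ or not, if and only if none of \textup{(i)--(iv)} holds for the group $\Aut(X)$.
\end{corollary}

\begin{theorem}\label{th2}
Let $X$ and $G$ be as in Theorem~\ref{th1}, and let $X$ be $G$-birationally rigid. Then $X$ fails to be $G$-birationally superrigid exactly when $B$ contains one of the following:
\begin{itemize}
\item an orbit of $4$, $6$ or $7$ nodes, no four of which are coplanar;
\item an invariant pair of skew lines or an invariant twisted cubic;
\item an invariant curve through six nodes which is a triple of skew lines or a smooth rational quartic.
\end{itemize}
\end{theorem}

The obstructions (i) and (ii) are due to Avilov, see \cite[Proposition 3.4]{Avi1} and \cite[Lemma 2.2]{Avi2}. He also noticed that the Cremona transformation centred at four nodes restricts the equation of a rigid variety \cite[Remark 2.4]{Avi2}; we show that this restriction amounts to (iv). The main point is that there are no further obstructions. As an illustration, Example~\ref{ex14} gives a rational superrigid variety with $14$ nodes, which is missing from the list in~\cite{Avi2}.

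Each of (i)--(iv) prevents rigidity also when $\sigma\notin G$. For such groups, however, Theorem~\ref{th1} is false (Example~\ref{exE}), and we do not classify them.

Below $C_n$, $S_n$ and $A_n$ are the cyclic, symmetric and alternating groups. A reduced curve is \emph{$G$-irreducible} if its components form one orbit. A \emph{pseudo-automorphism} is a birational selfmap which is an isomorphism in codimension one. We write $h$ for the class of a plane section of $B$ and $H$ for the pull-back of a plane to $X$, so that $-K_X=2H$ and $H^3=2$.

\section{Biregular geometry of nodal quartic double solids}

In this section we assume that none of (i)--(iii) holds.

We recall some facts about $B$. It has at most $16$ nodes, and its minimal resolution $\widetilde B$ is a K3 surface. For a Weil divisor $L$ on $B$ the divisor $2L$ is Cartier, and
\begin{equation}\label{RR}
\chi(L)=2+\tfrac12L^2-\tfrac14n(L),
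\end{equation}
where $n(L)$ is the number of nodes at which $L$ is not Cartier. The number $2L\cdot L'$ is an integer, with the same parity as the number of nodes at which neither $L$ nor $L'$ is Cartier. A smooth rational curve through $k$ nodes has self-intersection $-2+k/2$. For such a curve $df$ is a non-zero section of $\mathcal N^\vee\otimes\OO_{\PP^3}(4)$ vanishing at the nodes, where $\mathcal N$ is the normal bundle in $\PP^3$. In degrees $1,2,3,4$ this bundle has splitting type $(1,1)$, $(2,4)$, $(5,5)$, $(7,7)$, see~\cite{EV}. Hence $k\le3,6,7,9$ respectively.

\begin{lemma}\label{orb}
\begin{enumerate}
\item The group $\bG$ has order at least $9$ and is neither cyclic nor dihedral. Every orbit in $B$ has length at least $3$. Every orbit of nodes has length $4$ or at least $6$.
\item Let $Z\subset\PP^3$ be an invariant smooth rational curve. Then $\bG$ acts on $Z$ through $A_4$, $S_4$ or $A_5$, so all orbits in $Z$ have even length. If $Z\subset B$, its proper transform on $\widetilde B$ has even intersection with every invariant divisor. If $Z$ is a twisted cubic, then $\bG\simeq S_4$ or $A_5$, and no invariant quadric contains $Z$.
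\item An orbit of five points spanning $\PP^3$ has no four coplanar points.
\item If four coplanar nodes form an orbit, then $\bG$ permutes them as $S_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The projective representation of $\bG$ has an irreducible summand of dimension at least $3$, which gives the first claim. By complete reducibility no fixed point lies in an invariant plane. Thus no smooth point of $B$ is fixed. An orbit of length $2$ would span an invariant line.

(2) An orbit of length at most $2$ in $Z$ gives an invariant tangent or secant. This proves the first claim, and the second follows because the proper transform has square $-2$. For a twisted cubic, the linear forms and the net of quadrics containing $Z$ are the third and the second symmetric powers of the two-dimensional representation. The former splits as $2+2$ for $A_4$, and the latter is irreducible.

(3) The unique linear relation among the five points has invariant support.

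(4) No three of the nodes are collinear, and $\bG$ acts on their plane through $A_4$ or $S_4$. The plane section is singular at the four nodes, so it is a sum of two conics through them. For $A_4$ both conics are invariant, hence smooth, and by (1) they contain no further nodes. This is (iii).
\end{proof}

\begin{lemma}\label{small}
A non-zero invariant effective divisor $\Gamma$ of degree at most $3$ on $B$ is one of the following:
\begin{itemize}
\item a smooth conic or a twisted cubic, passing through $0$ or $6$ nodes;
\item two or three skew lines forming an orbit, each through $0$ or $2$ nodes.
\end{itemize}
In the case of three lines $\bG\simeq S_4$, and the quadric through $\Gamma$ cuts out $\Gamma+\Delta$ on $B$, where $\Delta$ is a smooth rational curve. Moreover, an effective divisor of degree at most $3$ with invariant class does not move, and so is invariant.
\end{lemma}

\begin{proof}
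As there are no invariant lines, $\Gamma$ is $G$-irreducible and is not a plane cubic. As there are no fixed points in $B$, it is not a union of concurrent lines. The possible numbers of nodes follow from Lemma~\ref{orb} and the failure of (iii), except that we must rule out lines through three nodes. If $\Gamma$ consists of two such lines, then $B$ has a constant tangent plane along each of them, and these planes meet in an invariant line.

Let $\Gamma$ be three skew lines, say fibres of the second projection of the quadric $\PP^1\times\PP^1$. Then $\Delta$ is the union of the graph of an equivariant map $\phi\colon\PP^1\to\PP^1$ and $4-\deg\phi$ fibres of the first projection. The graph is not a line, so $\phi$ is non-constant and $\bG$ acts faithfully on the first factor. On the second factor it has an orbit of length $3$ and no fixed point, so it acts as $S_3$. Therefore $\bG\simeq S_4$ and $\deg\phi=4$. The stabilizer of a line of $\Gamma$ acts on it as the dihedral group of order $8$, so the line contains an even number of nodes.

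Finally, $B$ is not uniruled. So a moving curve of degree at most $3$ is a plane cubic, and if its class is invariant then so is the residual line.
\end{proof}

\begin{propos}\label{big}
Let $\Gamma\subset B$ be a $G$-irreducible curve of degree at least $4$ which is not numerically proportional to $h$. If $2h-\Gamma$ is big, then one of the following holds.
\begin{enumerate}
\item $\Gamma$ is a smooth elliptic quartic through exactly four nodes, which are not coplanar.
\item $\Gamma$ is a smooth rational quartic through exactly six nodes, and $\bG\simeq A_4$ fixes a point. The quadric through $\Gamma$ cuts out $\Gamma+\Delta$ on $B$, where $\Delta\neq\Gamma$ is a smooth rational curve.
\end{enumerate}
\end{propos}

\begin{proof}
Let $2h-\Gamma=P+N$ be the Zariski decomposition; the divisor $N$ is invariant. Put
$$\Gamma^+=\Gamma+\lfloor N\rfloor,\qquad L=2h-\Gamma^+=P+\{N\},\qquad\delta=L\cdot h,\qquad n=n(L).$$
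Then $L$ is big and $1\le\delta\le4$. Since $L$ is the round-up of the nef and big divisor $P$, the vanishing theorem for normal surfaces~\cite{Sak} gives $H^1(L)=H^2(L)=0$. In particular,
\begin{equation}\label{ten}
h^0(\OO_{\Gamma^+}(2))=10-h^0(L).
\end{equation}
We shall twice use the following remark. If $\Gamma$ is a smooth elliptic curve of degree $d$, then the subgroup $T\subset\bG$ of translations consists of $d$-torsion elements, and $\bG/T$ is cyclic. Hence some orbit in $\Gamma$ has length $|T|$, and so $|T|\ge3$.

\emph{Step 1: $\delta=4$.} Here $\Gamma=\Gamma^+$ is a non-planar quartic. It is not a union of four skew lines, by~\eqref{ten}. It is not a pair of conics, whose planes would meet in an invariant line. It does not have exactly one or two singular points. So $\Gamma$ is a smooth rational curve, a smooth elliptic curve or a skew quadrilateral.

In the last two cases $\Gamma$ is an intersection of two quadrics, so $L$ is nef and $\chi(L)=2$. Thus $\Gamma^2=L^2=n/2$, and $0<n<8$ by the Hodge index theorem. For a quadrilateral $L$ is Cartier at the vertices, so each side contains exactly one node which is not a vertex. Then $\bG$ acts faithfully on the vertices, and $|\bG|\le8$, which is impossible. For an elliptic curve $|T|$ is divisible by $4$ and divides $n$, so $n=4$. The nodes are not coplanar by Lemma~\ref{orb}(4), because $\bG$ is metabelian.

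Let $\Gamma$ be rational. The representation $H^0(\OO_{\PP^1}(4))$ has a four-dimensional summand only for $A_4$, and this summand splits as $1+3$. The orbits in $\Gamma$ of length less than $12$ have lengths $4$, $4$ and $6$. One of the first two is the section by the invariant plane, and by Lemma~\ref{orb}(4) it does not consist of nodes. The curve $\Gamma$ has type $(1,3)$ on a smooth quadric. The group $A_4$ has no normal subgroup of order $3$, so it acts faithfully on both rulings. The residual curve $\Delta$ of type $(3,1)$ is the union of a graph and at most three lines of one ruling, so it is irreducible. Since $\Delta\sim L$ is big, $n\ge5$. As $n\le9$, we get $n=6$.

It remains to prove that $\delta\le3$ implies $L\equiv h/2$. Indeed, $L$ is then ample, so $P=L$ and $N=0$. This gives $\Gamma\equiv3h/2$, contrary to the assumption.

\emph{Step 2: first reductions.} If $h^0(L)>0$, then $L$ is the class of a curve from Lemma~\ref{small}. Being big, this curve is a conic or a twisted cubic through six nodes. The twisted cubic would lie, together with $\Gamma^+$, on an invariant quadric. The conic has square $1$, so that $L\equiv h/2$. Thus we may assume that $h^0(L)=0$. By~\eqref{RR},
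$$L^2=\tfrac n2-4,\qquad\chi(h-L)=2-\delta.$$

Suppose that $h-L\sim\Theta$ is effective, which is automatic for $\delta=1$. A curve from Lemma~\ref{small} with $r$ components has $\chi(\Theta)=2-r$. So $\Theta$ has $\delta$ components and degree $4-\delta$. If $\delta=1$, then $\Theta$ is a twisted cubic and $\Gamma^+\sim h+\Theta$. The round-down of the pull-back of $\Gamma^+$ to $\widetilde B$ is then an invariant divisor of class $h+\widetilde\Theta$. Its intersection with $\widetilde\Theta$ is $1$, contradicting Lemma~\ref{orb}(2). If $\delta=2$, then $\Theta$ is a pair of skew lines, $2h-\Theta$ is nef, and $L\cdot(2h-\Theta)=2+\Theta^2\le0$. This is impossible for a big divisor.

Hence $\delta\in\{2,3\}$, and $H^2(L-h)=0$ by duality. By Castelnuovo--Mumford regularity $\OO_B(L+h)$ is globally generated. Therefore $L\cdot(L+h)>0$, that is,
\begin{equation}\label{nbound}
n>8-2\delta.
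\end{equation}

\emph{Step 3: $\delta=3$.} Here $\lfloor N\rfloor$ has degree at most $1$, so it is zero. Thus $\Gamma$ is a quintic with $\chi(\OO_\Gamma(2))=10$, that is, of arithmetic genus $1$. Since $B$ has no fixed points, $\Gamma$ is a pentagon or a smooth elliptic curve. In the first case $\bG$ acts faithfully on the vertices by Lemma~\ref{orb}(3), so it is cyclic or dihedral, a contradiction.

In the second case $T\not\simeq C_5^2$, since that group acts irreducibly on $\PP H^0(\OO_\Gamma(1))\simeq\PP^4$. So $T\simeq C_5$. An automorphism of order $3$ of an elliptic curve preserves no subgroup of order $5$, so $\bG\simeq C_5\rtimes C_4$. Choose coordinates $x_1,\dots,x_4$, indexed modulo $5$, such that $x_j$ has $T$-weight $j$ and a generator $\rho$ of $C_4$ acts by $x_j\mapsto x_{2j}$. By~\eqref{nbound} the curve $\Gamma$ contains an orbit of nodes, necessarily of length $10$.

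The involution $\rho^2$ fixes two lines pointwise, and $\rho$ preserves each of them. Intersecting $\Gamma$ with a general plane through such a line, we see that the line contains an odd number of the four fixed points of $\rho^2$ on $\Gamma$. Two of these four points are nodes interchanged by $\rho$. So one of the lines contains two nodes and a third point of $B$, and hence lies in $B$. As $B$ is not singular along it, $f$ is odd with respect to $\rho^2$. Being $T$-invariant and $\rho$-semi-invariant, $f$ is then proportional to
$$x_1^3x_2-x_4^3x_3\pm\sqrt{-1}\,(x_2^3x_4-x_3^3x_1).$$
This quartic is smooth, a contradiction.

\emph{Step 4: $\delta=2$.} By~\eqref{nbound} and Lemma~\ref{orb}(1) we have $n\ge6$. If $n\ge8$, then $h^0(2L)\ge2$. The moving part of $|2L|$ has degree at least $3$. The fixed part is invariant of degree at most $1$, so it is zero. Thus $L$ is nef and $(2L)^2\ge2$. The Cartier divisor $h-2L$ has degree $0$ and square at least $-2$, so it is trivial by Riemann--Roch, as required.

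Let $n=6$ or $7$. Then the nodes at which $L$ is not Cartier form one orbit. Since $L^2<0$, there is an irreducible curve $Z$ with $L\cdot Z<0$. It is a smooth rational curve through $k\le3$ nodes. Let $Z'$ be the union of its orbit and $\nu$ its coefficient in $\{N\}$. Then
$$\frac{-L\cdot Z}{2-k/2}\le\nu<1,\qquad\nu\deg Z'<2.$$
If $\nu<1/2$, then $k=1$ and $L\cdot Z=-1/2$. In this case $\nu\ge1/3$ and $Z'$ has at least $n\ge6$ components, which is impossible. So $\deg Z'\le3$. By Lemma~\ref{small}, $k$ is $0$ or $2$ and the nodes on $Z'$ lie in one orbit. Hence $L\cdot Z$ is an integer, which forces $k=0$ and $L\cdot Z=-1$. Since $\Gamma^+\cdot Z$ is odd, $Z$ is not invariant by Lemma~\ref{orb}(2). So $Z'$ consists of $r=2$ or $3$ skew lines. Then $2L-Z'$ is a Cartier divisor of degree $4-r$ and square $2n-16+2r\ge0$. It moves, contrary to Lemma~\ref{small}.
\end{proof}

We need some classical facts, see \cite{DO} and \cite[\S7]{Pro}. Six points of $\PP^3$, no four of them coplanar, lie on a unique twisted cubic. The quadrics through them define a morphism of degree $2$ from the blow-up of the points to $\PP^3$. It contracts only the twisted cubic and the $15$ lines through pairs of points. Its Galois involution, the \emph{Geiser involution}, contracts in $\PP^3$ the six cones over the twisted cubic with vertices at the given points. Every quartic singular at the six points is the sum of a quadratic form in the four quadrics and a multiple of their Jacobian $J$. The first summand is even under the involution and $J$ is odd.

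It follows that the quadrics through seven points, no four coplanar and not all on a twisted cubic, have finite base locus. The anticanonical system of the blow-up of such points defines a morphism of degree $2$ onto the Veronese cone. Its Galois involution is the \emph{Kantor involution}.

\begin{propos}\label{crem}
Let $\Sigma$ be an orbit of $4$, $6$ or $7$ nodes, no four of which are coplanar. Suppose that \textup{(iv)} does not hold. Then there is a non-linear birational involution $\bar\kappa$ of $\PP^3$ which normalizes $\bG$, preserves $B$, and is a pseudo-automorphism of the blow-up of $\Sigma$.

For $|\Sigma|=4$ it contracts the faces of the tetrahedron $\Sigma$ to its vertices. For $|\Sigma|=6$ it is the Geiser involution, and if $B$ contains the twisted cubic through $\Sigma$, then $f$ is proportional to $J$.
\end{propos}

\begin{proof}
If $|\Sigma|=7$, then $\Sigma$ does not lie on a twisted cubic by Lemma~\ref{orb}(2), and we take the Kantor involution. It commutes with $\bG$. If it were linear, it would fix one of the seven points, hence all of them, and would be trivial.

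If $|\Sigma|=6$, then $\bG\simeq S_4$ by Lemma~\ref{orb}(2). Consider the action of the binary octahedral group. The quadrics through $\Sigma$ are spanned by the net containing the twisted cubic, on which the determinant is trivial, and a quadric $q_0$ with the sign character. Thus $J$ has the sign character. The semi-invariant quadratic forms in these quadrics are invariant; they are spanned by $q_0^2$ and a quartic singular along the twisted cubic. So $f$ is even or odd, and it is odd if $B$ contains the twisted cubic.

Let $\Sigma$ be the set of coordinate points. Then $f$ has degree at most $2$ in each variable and $\bG$ is monomial. Let $T\subset\bG$ be the diagonal subgroup.

Suppose that $T=1$, so $\bG\simeq A_4$ or $S_4$. If $\bG$ fixes a point, we may take it to be $(1:1:1:1)$, so that $\bG$ permutes the coordinates. This point is not in $B$, so $f$ is invariant. Hence $f$ is a combination of the orbit sums of $x_0^2x_1^2$, $x_0^2x_2x_3$ and $x_0x_1x_2x_3$, and the map $x_i\mapsto1/x_i$ has the required properties.

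Otherwise $\bG$ is the irreducible group $S_4$, which is unique up to conjugation. The group $\mathcal G$ has two orbits of length $4$, those of $(1:0:0:0)$ and $(0:1:1:1)$. They are interchanged by $\Lambda$, which centralizes $\mathcal G$. So we may assume that $\bG=\mathcal G$ in the chosen coordinates. The second map in~\eqref{gens} fixes $x_0^2x_1^2$ and $x_0^2x_2x_3$ and changes the sign of $x_0x_1x_2x_3$. Hence $f$ is a combination of $f_+$ and $f_-$. As (iv) fails, $f$ is proportional to one of them. The map $x_i\mapsto1/x_i$ commutes with $\mathcal G$ and takes $f_\pm$ to $\pm f_\pm$, so we are done in this case.

Suppose that $T\neq1$. All monomials of $F=f/(x_0x_1x_2x_3)$ have the same $T$-weight, and $\bG$ permutes them. The coefficient of $x_0^2$ in $f$ is a non-degenerate quadratic form. So, up to renumbering, $F$ contains one of the following sets of monomials:
$$\Big\{\frac{x_0}{x_1},\frac{x_0}{x_2},\frac{x_0}{x_3}\Big\},\qquad
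\Big\{\frac{x_0x_1}{x_2x_3},\frac{x_0x_2}{x_1x_3},\frac{x_0x_3}{x_1x_2}\Big\},\qquad
\Big\{\frac{x_0x_1}{x_2x_3},\frac{x_0}{x_1}\Big\}.$$
By transitivity, the first set forces $T=1$, and the second forces $T$ to consist of sign changes. In the third case some element of $\bG$ takes $\{0,1\}$ to $\{2,3\}$. So $F$ also contains $x_2x_3/(x_0x_1)$ and one of $(x_2/x_3)^{\pm1}$, which gives $T\subset\langle\operatorname{diag}(1,-1,\sqrt{-1},-\sqrt{-1})\rangle$. In both remaining cases the normal subgroup $T_0\subset T$ of even sign changes is non-trivial and fixes $F$. It suffices to find a $T_0$-coset of Cremona involutions centred at $\Sigma$ which preserve $B$, this coset being stable under conjugation by $\bG$.

If $|T_0|=4$, then $F$ consists of a constant and the six monomials $x_ix_j/(x_kx_l)$, all of which occur. The maps $x_i\mapsto c_i/x_i$ fixing $F$ form the required coset. If $T_0=\langle\operatorname{diag}(1,1,-1,-1)\rangle$, then
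$$f=ax_0^2x_1^2+f_{2,2}(x_0,x_1;x_2,x_3)+a'x_2^2x_3^2,\qquad aa'\neq0,$$
where $f_{2,2}\neq0$ has bidegree $(2,2)$. Take the maps $(c/x_1:c/x_0:1/x_3:1/x_2)$ with $c^2=a'/a$. They are the only maps which preserve $B$ and every line meeting the two fixed lines of $T_0$, and interchange the two fixed points on such a line. So this pair is stable under conjugation.
\end{proof}

\section{Equivariant birational rigidity of nodal quartic double solids}

\begin{definition}
As in~\cite{Avi1}, an equivariant map may twist the action by an automorphism of $G$. Thus $\Bir^G(X)$ and $\Aut^G(X)$ are the normalizers of $G$ in $\Bir(X)$ and $\Aut(X)$. The variety $X$ is \emph{$G$-birationally rigid} if $\rk\Cl(X)^G=1$ and every $G$-Mori fibration $G$-birational to $X$ is $G$-isomorphic to $X$. It is \emph{$G$-birationally superrigid} if moreover $\Bir^G(X)=\Aut^G(X)$.
\end{definition}

\begin{propos}\label{nec}
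Let $G\subset\Aut(X)$ be any subgroup. If one of \textup{(i)--(iv)} holds, then $X$ is not $G$-birationally rigid.
\end{propos}

\begin{proof}
We may assume that $\rk\Cl(X)^G=1$. By the relative equivariant minimal model program, an equivariant rational fibration with uniruled fibres over a curve or a surface prevents rigidity. The projection from an invariant line or from a fixed node is such a fibration. So we assume that there is no invariant line.

An orbit of five nodes is not coplanar. Otherwise the conic through it would be unique, invariant and smooth, with an orbit of odd length. So no four of the nodes are coplanar. (We used Lemma~\ref{orb}(2) and (3), which need only the failure of (i).) A general twisted cubic through the five nodes meets $B$ in at most two further points. The preimages of these cubics form a fibration by rational curves.

In case (iii) let $\Gamma$ be the conic and $t=0$ its plane. Since $(2h-2\Gamma)^2=0$, the quadrics whose intersection with $B$ contains $2\Gamma$ form a linear system of positive dimension. Only its member $t^2$ contains the plane, so it is an invariant pencil. On its general member we have $f=t^2q$ for some quadratic form $q$. The preimage of this member in $X$ is birational to an intersection of two quadrics in $\PP^4$, and hence is uniruled.

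Now let $\Sigma$ be an orbit of three or four linearly independent nodes. The blow-up $\widetilde X$ of $\Sigma$ is a double cover of the blow-up $\widetilde\PP$ of $\PP^3$, and $-K_{\widetilde X}$ is the pull-back of $-\frac12K_{\widetilde\PP}$. Flopping the lines through pairs of points of $\Sigma$ turns $\widetilde\PP$ into the blow-up of $(\PP^1)^3$ at one point or of $\PP^3$ at four points. On the double covers we get a flop followed by a $K$-negative divisorial contraction. So the result $X'$ is a terminal Fano threefold with $\rk\Cl(X')^G=1$. For three nodes $X'$ is a double cover of $(\PP^1)^3$ branched in a divisor of degree $(2,2,2)$. Then $-K_{X'}^3=12\neq16$.

In case (iv) the variety $X'$ is branched in $B'=\{f_+-\lambda f_-=0\}$. A $G$-isomorphism $X\to X'$ gives an element of the normalizer of $\mathcal G$ taking $B$ to $B'$. This normalizer is $\mathcal G\times\langle\Lambda\rangle$, because all automorphisms of $S_4$ are inner and the centralizer embeds in $\operatorname{Hom}(S_4,\CC^*)$. So $\Lambda$ interchanges $B$ and $B'$, and both contain $(0:1:1:1)$. But their equations take the values $3\mp3\lambda$ at this point.
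\end{proof}

Until the proof of the main theorems we assume that $\sigma\in G$ and that none of (i)--(iv) holds. Let $\MM\sim_\QQ\mu H$ be an invariant mobile linear system; we call $\mu$ its \emph{degree}. Let $D$ and $D'$ be two general members of $\MM$ multiplied by $2/\mu$. A \emph{maximal centre} is the centre of a divisor with negative discrepancy for the pair $(X,\frac2\mu\MM)$. We use the following standard facts.
\begin{itemize}
\item A $G$-birational map from $X$ to a $G$-Mori fibration is an isomorphism unless the system defining it has a maximal centre (the Noether--Fano inequality, see \cite[\S3.2]{ChS}).
\item If a curve $C$ is a maximal centre, then $\mult_CD>1$. If a smooth point $P$ is one, then $\mult_P(D\cdot D')>4$ \cite[Corollary 3.4]{Cor}.
\item If a node is a maximal centre, then $D$ has order greater than $1$ along the exceptional divisor of its blow-up \cite[Theorem 3.10]{Cor}.
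\end{itemize}

\begin{lemma}\label{untw}
Let $\varphi\colon W\to X$ be an equivariant birational morphism from a terminal threefold, and let $E$ be the sum of an orbit of exceptional divisors with negative discrepancy for $(X,\frac2\mu\MM)$. Let $\psi\in\Bir^G(X)$ be non-biregular. Suppose that $\psi\varphi$ is a birational contraction which contracts all $\varphi$-exceptional divisors outside $E$. Then $\psi$ lowers the degree of $\MM$.
\end{lemma}

\begin{proof}
Pushing forward $K_W+\frac2\mu\MM_W$, we get $K_X+\frac2\mu\psi(\MM)\sim_\QQ-\varepsilon(\psi\varphi)_*E$ with $\varepsilon>0$. If $E$ were contracted, then $\psi$ would be a birational contraction of $X$ to itself. It would then be a pseudo-automorphism, and hence biregular.
\end{proof}

\begin{lemma}\label{curves}
Let $C\subset X$ be a $G$-irreducible curve with $m=\mult_CD>1$. Then $\Gamma=\pi(C)$ lies in $B$. It is a pair or a triple of skew lines, a twisted cubic, or one of the quartics of Proposition~\ref{big}.
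\end{lemma}

\begin{proof}
Since $\sigma\in G$, we have $C=\pi^{-1}(\Gamma)$. If $\Gamma\not\subset B$, then the preimage of a general secant of $\Gamma$ meets $C$ in four points. Intersecting it with $D$ gives $4\ge4m$. So $\Gamma\subset B$. Restricting $D$ to the ramification surface, we see that $2h-m\Gamma$ is $\QQ$-effective. Hence $2h-\Gamma$ is big.

Suppose that $\Gamma\equiv\frac d4h$. Then $2\Gamma$ is cut out on $B$ by a surface of degree $d/2$. Its preimage $S$ is singular along $C$, so $2d=D\cdot S\cdot H\ge2md$, a contradiction.

If $\Gamma$ is a conic not proportional to $h$, then it contains no nodes. It meets the residual conic in four distinct points, by Lemma~\ref{orb}(2). The preimage of a general conic through these points splits into two curves of $H$-degree $2$, each passing through four smooth points of $X$ on $C$. Again $4\ge4m$. Now apply Lemma~\ref{small} and Proposition~\ref{big}.
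\end{proof}

\begin{propos}\label{quad}
Let $\Gamma\subset B$ be an invariant pair of skew lines, an invariant twisted cubic, or an elliptic quartic as in Proposition~\ref{big}. Put $C=\pi^{-1}(\Gamma)$. If $\mult_CD>1$, then an element of $\Bir^G(X)$ lowers the degree of $\MM$. If $\Gamma$ contains no nodes, then $\Bir^G(X)\neq\Aut^G(X)$, whatever $\mult_CD$ is.
\end{propos}

\begin{proof}
The set $\Sigma$ of nodes on $\Gamma$ is empty or is an orbit as in Proposition~\ref{crem}. Let $\kappa\in\Bir^G(X)$ be the identity in the first case and a lift of $\bar\kappa$ in the second. Let $\varphi\colon W\to X$ be the blow-up of $\Sigma$ followed by the blow-up of the proper transform of $C$. Denote the exceptional divisors by $E_p$, $p\in\Sigma$, and $E$. Then $\kappa\varphi$ is a birational contraction which contracts $E$.

The curve $C$ is cut out by $w$ and the quadrics containing $\Gamma$. These sections of $-K_W=2H-\sum E_p-E$ define a morphism $\vartheta$. Any birational selfmap $\tau$ of $W$ with $\vartheta\tau=\vartheta$ is a pseudo-automorphism, because $W$ is terminal and $K_W$ is $\vartheta$-nef \cite[Corollary 3.54]{KM}. By Lemma~\ref{untw} it suffices to find such a $\tau$, commuting with $G$, for which $\kappa$ contracts all $\tau(E_p)$ and $\kappa\tau$ is not biregular on $X$.

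\emph{Two lines or a twisted cubic.} A general point of $\PP^3$ lies on a unique secant of $\Gamma$. On this secant $f=qq'$, where $q$ and $q'$ are binary quadratic forms and $q$ vanishes on $\Gamma$. Since $(w/q)^2=q'/q$, the morphism $\vartheta$ has degree $2$. Let $\tau$ be its Galois involution. It covers the involution $\bar\tau$ of $\PP^3$ which preserves every secant and the function $q'/q$ on it. A linear map preserving all secants is trivial. So $\tau$ is not biregular, and the case $\Sigma=\varnothing$ is proved.

For $p\in\Sigma$ let $K_p$ be the plane or quadric cone swept out by the secants through $p$. It is contracted by $\bar\kappa$. Two such surfaces are never tangent along a component of $\Gamma$, so by transitivity none of them is tangent to $B$ along one. Hence on a general secant through $p$ the point $p$ is the only common root of $q$ and $q'$, and the involution degenerates to the constant map to $p$. Thus $\bar\tau$ contracts $K_p$ to $p$. Since $\tau$ is a pseudo-automorphism of order $2$, the divisor $\tau(E_p)$ lies over $K_p$, as required.

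For a twisted cubic, $\bar\kappa$ also preserves every secant. It changes the sign of $f/q^2$ for a quadric $q$ containing $\Gamma$, while $\bar\tau$ fixes this function. So $\bar\kappa\bar\tau$ is non-trivial, and hence non-linear.

For two lines, choose coordinates $x=(x_0,x_1)$, $y=(y_0,y_1)$ with
$$f=x_0x_1\alpha(x,y)+f_{2,2}(x;y)+y_0y_1\beta(x,y).$$
The bilinear forms $\alpha$ and $\beta$ have rank $2$, since each line contains exactly two nodes. We have $\bar\tau(x:y)=(y_0y_1\beta x:x_0x_1\alpha y)$. If $\alpha$ and $\beta$ were proportional, the preimage of a general secant on the quadric $\beta=0$ would split into two curves of $H$-degree $1$ meeting $C$ twice. This contradicts $\mult_CD>1$. So $\bar\tau$ contracts this quadric to the line $x=0$. Then $\tau$ maps its preimage into $E$, and $\kappa\tau$ contracts it.

\emph{An elliptic quartic $q_1=q_2=0$.} A general fibre of $\vartheta\colon W\to\PP^2$ maps isomorphically to a smooth elliptic quartic, which lies on a quadric containing $\Gamma$ and belongs to the pencil spanned by $\Gamma$ and its residual curve in $B$. The four divisors $E_p$ are rational sections, since $K_W^2\cdot E_p=1$. Let $\tau$ be the translation of the generic fibre by the degree zero class $H-\sum E_p$. Then $\tau(E_p)\sim H-\sum_{p'\neq p}E_{p'}$ on the generic fibre. So $\tau(E_p)$ lies over the face of the tetrahedron $\Sigma$ opposite to $p$, and $\kappa$ contracts it.

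Suppose that $\kappa\tau$ is biregular. Then in suitable coordinates $\Sigma$ consists of the coordinate points and $\tau$ covers the map $x_i\mapsto1/x_i$. This map acts on the quadrics through $\Sigma$ with eigenspaces
$$U_\pm=\langle x_0x_1\pm x_2x_3,\ x_0x_2\pm x_1x_3,\ x_0x_3\pm x_1x_2\rangle.$$
It fixes $q_1/q_2$ and $f/q_1^2$, so $q_1$ and $q_2$ lie in one eigenspace $U$. Write $f=q_1a_1+q_2a_2$; the quadrics $a_i$ vanish on $\Sigma$. After averaging we may assume that $a_i\in U$. Then the eight common zeros of $U$ are singular points of $B$ on $\Gamma$, a contradiction.
\end{proof}

For the two remaining curves the required selfmap comes from an extra symmetry of the anticanonical model.

\begin{propos}\label{six}
Let $\Gamma\subset B$ be an invariant triple of skew lines or an invariant smooth rational quartic, passing through six nodes. Put $C=\pi^{-1}(\Gamma)$. Then there is a non-biregular $\theta\in\Bir^G(X)$, and it lowers the degree of $\MM$ if $\mult_CD>1$.
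\end{propos}

\begin{proof}
By Lemma~\ref{small} and Proposition~\ref{big}, the smooth quadric $q=0$ through $\Gamma$ cuts out $\Gamma+\Delta$. Here $\Delta$ is a smooth rational curve through the same six nodes $p_1,\dots,p_6$, so $\Delta^2=1$.

The group $G$ contains a subgroup $A_4$ fixing the sections $w$ and $q$ of $-K_X$. For three lines take the commutator subgroup. For the quartic take the linear action of $A_4$ with a fixed vector, and let it fix $w$. This action has determinant $1$, and it fixes $f$ and $q$ because they do not vanish at the fixed point.

Let $Y\to X$ be the blow-up of the symbolic powers of the ideal of $C$, with exceptional divisor $E$. Near $p_i$ we can write $X=\{w^2=ab+c^2\}$ and $C=\{w=b=c=0\}$. There $Y$ is the weighted blow-up with weights $1,1,2$ on $w,c,b$. It has one singular point over $p_i$, of type $\frac12(1,1,1)$. So $Y$ is terminal, and $w,q$ are sections of $-K_Y=2H-E$. The surface $w=0$ in $Y$ is isomorphic to $B$, and $q$ cuts out $\Delta$ on it. Hence $-K_Y$ is nef and $-K_Y^3=1$.

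Let $\mathcal R$ be the anticanonical ring of $Y$. By the vanishing theorem, $H^1(Y,-kK_Y)=H^1(B,k\Delta)=0$ for $k\ge0$. So $w,q$ is a regular sequence in $\mathcal R$, and adjunction gives $A_4$-equivariant isomorphisms
\begin{align*}
\mathcal R/(w,q)&\simeq\bigoplus_{k\ge0}H^0\Big(\Delta,\big\lfloor k\big(K_\Delta+\tfrac12\textstyle\sum p_i\big)\big\rfloor\Big)\\
&\simeq\CC[y_1,y_2,y_3,z]/(y_1^2+y_2^2+y_3^2,\ z^2-y_1y_2y_3).
\end{align*}
Indeed, the $p_i$ are the vertices of an octahedron on $\Delta\simeq\PP^1$. The elements $y_j$ of degree $2$ are the quadratic forms vanishing at pairs of opposite vertices, and $z$ spans the part of degree $3$. The group $A_4$ fixes $z$ and acts on the $y_j$ by even sign changes and cyclic permutations.

Lift these generators $G$-equivariantly. Then $\mathcal R=\CC[w,q,y_1,y_2,y_3,z]/(F_4,F_6)$ with $A_4$-invariant relations of degrees $4$ and $6$. The $A_4$-invariant polynomials of degree at most $3$ in the $y_j$ are spanned by $1$, $\sum y_j^2$ and $y_1y_2y_3$. So the transposition $\theta$ of $y_1$ and $y_2$ is an automorphism of $\mathcal R$. It is a pseudo-automorphism of $Y$, since $Y$ is terminal and crepant over $\operatorname{Proj}\mathcal R$. An element of $G$ rescales $w,q,z$ and acts on the $y_j$ by a multiple of a signed permutation. Its commutator with $\theta$ therefore lies in $A_4$, and $\theta\in\Bir^G(X)$. By Lemma~\ref{untw} it remains to show that $\theta$ is not biregular on $X$.

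Otherwise $\theta$ preserves $\Gamma$, fixes $f/q^2$ and induces an outer automorphism of $A_4$. Apply the results of Section~2 to the group $\langle G,\theta\rangle$. For the quartic its image in $\operatorname{PGL}_4(\CC)$ is $A_4$, a contradiction. For three lines the image is $S_4$ and $\theta$ is odd, so $f/q^2$ is $S_4$-invariant. An element of order $4$ has the form $\operatorname{diag}(1,\sqrt{-1},-1,-\sqrt{-1})$ in coordinates where $q=x_0x_3-x_1x_2$ and $\{x_2=x_3=0\}\subset\Gamma$. The part of $f$ linear in $x_2,x_3$ is $x_0x_1\alpha$, where $\alpha$ is a semi-invariant bilinear form of rank $2$. So $\alpha\in\langle x_0x_3,x_1x_2\rangle$, and this element changes the sign of $f/q^2$, a contradiction.
\end{proof}

\begin{lemma}\label{smooth}
A smooth point $P\in X$ is not a maximal centre.
\end{lemma}

\begin{proof}
Otherwise the cycle $D\cdot D'$, which has $H$-degree $8$, has multiplicity greater than $4$ at every point of the orbit $\Omega$ of $P$. If $\pi(P)$ is fixed, then $|\Omega|=2$, and a general plane through $\pi(P)$ gives $8>8$. So $\pi(\Omega)$ is not contained in a line. Suppose that it contains three non-collinear points outside $B$, or four points no three of which are collinear. Then a general quadric through these points gives $16>16$. By transitivity, the only remaining case is that $\pi(\Omega)$ consists of three points of $B$.

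Choose coordinates $t,x,y,z$ in which these are the coordinate points of the plane $t=0$ and $(1:0:0:0)$ is fixed. The sides of the triangle are not in $B$, by Lemma~\ref{small}. On the blow-up of $\Omega$ the divisor $3H-2\sum E_P$ is negative on the proper transform of $D\cdot D'$. It contains the pull-backs of the cubics $xyz$ and $tq$, where $q$ is any quadric through $\pi(\Omega)$. So it is negative on an irreducible curve over a side of the triangle.

An irreducible preimage of a side has at most one double point, so the divisor is non-negative on it. Hence $f$ restricts to a non-zero square on every side, and contains the monomials $x^2y^2$, $y^2z^2$, $z^2x^2$. Since $B$ is smooth at the vertices, $f$ also contains $x^3t$, $y^3t$, $z^3t$. Therefore the diagonal elements of $\bG$ act trivially on the plane $t=0$. So $\bG$ acts on it through a group of order at most $6$ and has an invariant line, a contradiction.
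\end{proof}

\begin{lemma}\label{nodes}
Suppose that no curve is a maximal centre, and that $\Sigma$ is an orbit of nodes which are maximal centres. Then $|\Sigma|\in\{4,6,7\}$, no four points of $\Sigma$ are coplanar, and an element of $\Bir^G(X)$ lowers the degree of $\MM$.
\end{lemma}

\begin{proof}
On the blow-up of $\Sigma$ the proper transform $\widetilde D$ has class $2H-a\sum E_p$ with $a>1$. Hence a general member $Z$ of a family of irreducible curves sweeping out at least a surface in $\PP^3$ satisfies
\begin{equation}\label{test}
2\deg Z>\sum_{p\in\Sigma}\mult_pZ.
\end{equation}
The divisor $3H-\sum E_p$ is nef because the nodes are cut out by cubics (cf.~\cite{Che}). Intersecting it with $\widetilde D^2$ gives $24\ge2a^2|\Sigma|$, so $|\Sigma|\le11$.

By~\eqref{test} for conics, among any four coplanar points of $\Sigma$ three are collinear. So the lines through three points of $\Sigma$ are pairwise skew. If such lines exist, they lie in $B$ and there are at most three of them, contrary to Lemma~\ref{small}. Thus no four points of $\Sigma$ are coplanar.

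Suppose that $|\Sigma|\ge8$. We claim that $\Sigma$ has eight points $p_1,\dots,p_8$, no seven of which lie on a twisted cubic. A twisted cubic through seven nodes lies in $B$ and so contains no other node. Two twisted cubics have at most five common points. If $|\Sigma|=8$, such a cubic would be unique and invariant, which is absurd. Otherwise take nine points of $\Sigma$. The pairs omitted by the twisted cubics through seven of them are disjoint. So some point belongs to no pair, and we remove it.

The divisor $2H-\sum_{i=1}^8E_{p_i}$ has intersection $16-16a^2<0$ with $\widetilde D^2$. So there is an irreducible curve $Z\subset\PP^3$ with $\sum\mult_{p_i}Z>2\deg Z$. It lies in the base curve of a pencil of irreducible quadrics through the $p_i$. It is not a line, a conic or a twisted cubic. So it is the whole base curve and is singular at some $p_i$, say at $p_1$. The pencil then contains a cone with vertex $p_1$. The quadrics through $p_1,\dots,p_7$ have finite base locus. They cut out on the cone a pencil of quartic curves without fixed components, all singular at $p_1$. This contradicts~\eqref{test}.

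So $|\Sigma|\in\{4,6,7\}$. It remains to apply Lemma~\ref{untw} to the blow-up of $\Sigma$ and a lift of the involution from Proposition~\ref{crem}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th1} and~\ref{th2}]
Proposition~\ref{nec} gives one implication of Theorem~\ref{th1}. Suppose that none of (i)--(iv) holds. By Lemmas~\ref{curves}, \ref{smooth}, \ref{nodes} and Propositions~\ref{quad}, \ref{six}, the degree of any system with a maximal centre can be lowered by an element of $\Bir^G(X)$. Since $2\mu$ is a positive integer, this process stops. The Noether--Fano inequality now shows that $X$ is $G$-birationally rigid.

The same statements show that a maximal centre can exist only if $B$ contains one of the configurations of Theorem~\ref{th2}. Conversely, each of these configurations gives a non-biregular element of $\Bir^G(X)$, by Propositions~\ref{crem}, \ref{quad} and~\ref{six}.
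\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If one of (i)--(iv) holds for $\Aut(X)$, then one of them holds for every subgroup. Indeed, an invariant set of odd cardinality contains an orbit of odd length, and every proper subgroup of $\mathcal G$ has an invariant line. Now apply Proposition~\ref{nec} and Theorem~\ref{th1}.
\end{proof}

In the examples below $s_1,s_2,s_3$ are the elementary symmetric polynomials in $x^2,y^2,z^2$.

\begin{example}\label{ex14}
Let $f=3t^4-2t^2s_1-s_1^2+4s_2$. The singular points of $B$ are $14$ nodes: the eight points $(1:\pm1:\pm1:\pm1)$, and six points in the plane $t=0$ obtained from $(0:0:1:\pm1)$ by permuting $x,y,z$. So $X$ is rational \cite[Theorem 1.3]{CPS2}. Let $G$ be generated by $\sigma$ and the signed permutations of $x,y,z$. The nodes form orbits of lengths $8$ and $6$, and the second one is coplanar. There is no invariant line. There is no invariant pair of skew lines either, since its transversal through the fixed point would be invariant. The other curves of Theorem~\ref{th2} do not occur, because $|\bG|=48$. Thus $X$ is $G$-birationally superrigid.

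The planes $t=\pm x$, $t=\pm y$, $t=\pm z$ touch $B$ along pairs of lines. This possibility is discarded in \cite[\S5]{Avi2}, which is why $X$ does not appear there.
\end{example}

\begin{example}\label{exE}
Let $f=(t^2-s_1)^2+btxyz+cs_2$ with general $b$ and $c$. Let $G\simeq S_4$ act by permutations and even sign changes of $x,y,z$, fixing $t$ and $w$. The singular points of $B$ are six nodes, forming the orbit of $(1:1:0:0)$. They impose independent conditions on quadrics, so $X$ is $\QQ$-factorial~\cite{Cle}. None of (i)--(iv) holds. Put $u=w-t^2+s_1$ and $v=4ut-bxyz$. The equation of $X$ becomes
$$v^2=-8u^3+16u^2s_1+8cus_2+b^2s_3.$$
Setting $u=1$, we see that $X$ is $G$-birational to $V/\iota$. Here $V$ is the double cover of $(\PP^1)^3$ branched in a surface of degree $(2,2,2)$, which is smooth by Bertini's theorem, and $\iota$ changes the signs of $x,y,z,v$. The involution $\iota$ has isolated fixed points, and $G$ permutes the three generators of $\operatorname{Pic}(V)$ transitively. So $V/\iota$, a model of the classical Enriques threefold, is a $G$-Mori fibration over a point with $-K^3=6$. Thus $X$ is not $G$-birationally rigid, and the assumption $\sigma\in G$ cannot be dropped from Theorem~\ref{th1}.
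\end{example}

\end{document}
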